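# Third-order asymptotics of the $K$-receiver Gaussian broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Tan proved the strong converse for the two-receiver Gaussian broadcast channel. Their proof locates the optimal weighted sum of log message sizes to within $O(\sqrt n)$, and Tan recently found the coefficient of $\sqrt n$. We determine this quantity to within $O(1)$. The result holds for any number of receivers with distinct noise variances, for any noise correlation, and at every boundary point of the capacity region where all rates are positive. Each receiver contributes a third-order term of exactly $\frac12\log n$. We treat both the joint error probability and small per-receiver error probabilities.

## 1. Introduction

### 1.1 The model

Logarithms are natural. A sender transmits $X\in\mathbb R^n$ to $K\ge2$ receivers, and receiver $k$ observes $Y^{(k)}=X+Z_k$. The vectors $(Z_{1,i},\dots,Z_{K,i})$, $i\le n$, are i.i.d. $\mathcal N(0,\Sigma)$ and independent of the messages. The matrix $\Sigma$ may be singular. Its diagonal entries $N_k=\Sigma_{kk}$ satisfy $0<N_1<\dots<N_K$.

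The message tuple $W=(W_1,\dots,W_K)$ is uniform on $\prod_k\{1,\dots,M_k\}$. A code consists of codewords $x(w)$ with $|x(w)|^2\le nP$ and decoders $\hat W_k=\hat W_k(Y^{(k)})$.

Fix a power split $0=S_0<S_1<\dots<S_K=P$ and put
$$
P_k=S_k-S_{k-1},\quad a_k=S_{k-1}+N_k,\quad b_k=S_k+N_k,\quad \gamma_k=\frac1{a_k}-\frac1{b_k},\quad R_k=\frac12\log\frac{b_k}{a_k}.
$$
As the split varies, $R=(R_k)$ runs over the boundary points of the capacity region at which all rates are positive [7, 8]. Define $\mu_1=1$ and $\mu_{k+1}=\mu_ka_{k+1}/b_k$. The vector $\mu$ is normal to the boundary at $R$, because
$$
\frac{\partial R}{\partial S_k}=\frac{\mathbf e_k}{2b_k}-\frac{\mathbf e_{k+1}}{2a_{k+1}}\quad(1\le k<K)\qquad\text{span }\mu^\perp. \tag{1}
$$
Let $G\sim\mathcal N(0,V)$, where $V$ is the symmetric matrix with
$$
V_{kk}=\frac{N_kP_k}{b_k^2}+\gamma_k^2N_k\Big(S_{k-1}+\frac{N_k}2\Big),\qquad
V_{jk}=\gamma_j\gamma_k\Sigma_{jk}\Big(\frac{\Sigma_{jk}}2-N_j\Big)\quad(j<k).
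$$
Section 2 shows that $V$ is positive definite. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

### 1.2 Previous results

Consider the largest value of $\sum_k\mu_k\log M_k$ at a fixed error probability.

* For $K=2$, Fong and Tan [1] proved the strong converse and showed that this value is $n\,\mu\cdot R+O(\sqrt n)$. Liu, van Handel and Verdú [3] sharpened the $O(\sqrt n)$ converse using reverse hypercontractivity.
* Tuninetti, Sheldon, Smida and Devroye [4] gave second-order inner and outer bounds for $K$ receivers, under joint and per-receiver error constraints. These bounds do not match.
* The best previous result is due to Tan [2]. For $K=2$ and the joint error probability, average or maximal, he determined the second-order region for any noise correlation. This is an expansion with remainder $o(\sqrt n)$.

For a single receiver, the expansion is known to within $O(1)$, with third-order term $\frac12\log n$ [5, 6]. We obtain the same precision for the broadcast channel.

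### 1.3 The new result

We consider two reliability requirements, each with its own constant $\Gamma$.

**(J) Joint error.** Fix $\varepsilon\in(0,1)$ and require $\Pr(\hat W_k\ne W_k\text{ for some }k)\le\varepsilon$. Put
$$\Gamma=\min\{\mu\cdot y:\ \Pr(G_k\le y_k\text{ for all }k)\ge1-\varepsilon\}.$$

**(I) Individual errors.** Fix $\varepsilon_k\in(0,1)$ and require $\Pr(\hat W_k\ne W_k)\le\varepsilon_k$ for each $k$. Put
$$z_k=\Phi^{-1}(1-\varepsilon_k),\qquad \Gamma=\sum_k\mu_k\sqrt{V_{kk}}\,z_k,\qquad \nu_k=\frac{\mu_k\sqrt{V_{kk}}}{\varphi(z_k)}.$$
In this case we assume
$$\sum_k\nu_k\varepsilon_k\le\tfrac12\min_k\nu_k. \tag{2}$$

Condition (2) holds whenever $\max_k\varepsilon_k$ is small enough, since $\varepsilon_k/\varphi(z_k)\le1/z_k$ for $z_k>0$. Some restriction is necessary. If $K=2$ and $\varepsilon_1+\varepsilon_2>1$, one can serve a single receiver for each message pair and reach both single-user capacities.

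**Theorem.** Impose (J) or (I), and let
$$
L_n=n\sum_k\mu_kR_k-\Gamma\sqrt n+\frac12\Big(\sum_k\mu_k\Big)\log n .
$$

**(a)** There is a constant $C$ such that, for all large $n$, every code meeting the requirement satisfies $\sum_k\mu_k\log M_k\le L_n+C$.

**(b)** For every $\beta>0$ there is a constant $C_\beta$ such that, for all large $n$, a code meeting the requirement exists whenever
$$|\log M_k-nR_k|\le\beta\sqrt n\ \text{ for all }k\qquad\text{and}\qquad\sum_k\mu_k\log M_k\le L_n-C_\beta .$$

In particular,
$$\max\sum_k\mu_k\log M_k=L_n+O(1).$$

**(c)** If the error probability in (J) is replaced by its maximum over message tuples, then (a) still holds, and (b) holds with $C_\beta\log n$ in place of $C_\beta$.

For $K=2$ under (J), the matrix $V$ and the $\sqrt n$ term agree with [2]. The third-order term and the bounded remainder are new already in that case. To our knowledge, even the matching $\sqrt n$ converse is new for $K\ge3$, and under (I) for every $K\ge 2$.

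We do not treat boundary points at which some rate is zero. For $K=2$, the two endpoints of the curved boundary are treated to second order in [2]. For the maximal error we obtain remainder $O(\log n)$ but do not determine the coefficient of $\log n$.

### 1.4 Method and tools

As in [1], we apply the Gaussian Poincaré inequality to information densities conditioned on the message. The converse of [2] also uses entropy dissipation, together with auxiliary output measures whose conditional means cancel in a weighted sum. Three further ingredients give the $O(1)$ precision.

1. A normal approximation keeps its $n^{-1/2}$ accuracy under perturbations of bounded Sobolev norm (Lemma 1).
2. The derivative of the entropy power deficit along the heat flow controls this Sobolev norm, with dimension-free constants (Lemma 3).
3. At a suitable intermediate noise level, the rate lost to the deficit pays for the approximation error (Section 4.5).

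We use the following standard facts. Here $B_t$ is standard Brownian motion in $\mathbb R^n$, independent of $\xi$.

* **Entropy power inequality and de Bruijn's identity** [16]. If $\xi$ has finite entropy and second moment, then $e^{2h(\xi+B_t)/n}\ge e^{2h(\xi)/n}+2\pi et$. If $\xi$ has finite second moment and $t>0$, then $\frac d{dt}h(\xi+B_t)$ is half the Fisher information of $\xi+B_t$.
* **Gaussian Poincaré inequality** [17]. We have $\operatorname{Var}u(B_t)\le t\,\mathbb E|\nabla u(B_t)|^2$. Its semigroup form is
$$\operatorname{Var}\mathbb E[u(B_t)\mid B_{t'}]\le(t/t')\operatorname{Var}u(B_t),\qquad t<t'. \tag{3}$$
* **Multivariate Berry–Esseen theorem** [15]. Let $\xi_i\in\mathbb R^K$ be i.i.d. and centered, with identity covariance. On convex sets, the law of $m^{-1/2}\sum_{i\le m}\xi_i$ differs from $\mathcal N(0,I)$ by at most $C_K\mathbb E|\xi_1|^3/\sqrt m$.

Constants $c,C>0$ may change from line to line. They may depend on the channel, the power split and the error targets, but never on $n$ or the code.

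## 2. A stable normal approximation

For $\psi:\{0,1\}^K\to[0,1]$, put
$$f_\psi(y)=\mathbb E\,\psi\big(1\{G_1\le y_1\},\dots,1\{G_K\le y_K\}\big).$$
Given vectors $v_1,\dots,v_K\in\mathbb R^n$ and $v_0=0$, define
$$
h_k=\frac{v_k}{b_k}-\frac{v_{k-1}}{a_k},\qquad
\Lambda_k=\langle h_k,Z_k\rangle-\frac{\gamma_k}2\big(|Z_k|^2-nN_k\big),\qquad
\Xi=\max_{1\le j\le k\le K}\frac{|\langle v_j,v_k\rangle-nS_j|}{\sqrt n}. \tag{4}
$$
For $r_k\in C^1(\mathbb R^n)$, write $\|r_k\|_*^2=\mathbb E\big[r_k(Z_k)^2+|\nabla r_k(Z_k)|^2\big]$.

**Lemma 1.** For all such $\psi,v_k,r_k$ and all $y\in\mathbb R^K$,
$$
\Big|\mathbb E\,\psi\Big(\big(1\{\Lambda_k+r_k(Z_k)>-\sqrt n\,y_k\}\big)_k\Big)-f_\psi(y)\Big|\le\frac C{\sqrt n}\Big(1+\Xi+\sum_k\|r_k\|_*\Big).
$$
The constant is locally uniform in the power split.

*Proof.* **The covariance.** Suppose first that $\Xi=0$. The increments $v_k-v_{k-1}$ are then orthogonal, with squared norms $nP_k$. Since $h_k=(v_k-v_{k-1})/b_k-\gamma_kv_{k-1}$, the matrix $Q_{jk}=\langle h_j,h_k\rangle/n$ is positive definite, and
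$$Q_{kk}=P_k/b_k^2+\gamma_k^2S_{k-1},\qquad Q_{jk}=-\gamma_j\gamma_kN_j\quad(j<k).$$
The covariance of $\Lambda/\sqrt n$ has entries $\Sigma_{jk}Q_{jk}+\frac12\gamma_j\gamma_k\Sigma_{jk}^2=V_{jk}$. By the Schur product theorem, $V\succeq\lambda_{\min}(Q)\operatorname{diag}(N_k)\succ0$.

In general, $\langle h_j,h_k\rangle/n=Q_{jk}+O(\Xi/\sqrt n)$. We may assume that $(1+\Xi)/\sqrt n$ is below a small constant, since otherwise the claim is trivial. Then $|h_k|\ge c\sqrt n$.

**The main term.** A common rotation of all the $Z_k$ preserves their joint law. We may therefore assume that every $h_k$ is supported on the first $K$ coordinates. Put
$$\Lambda_k^\circ=\langle h_k,Z_k\rangle-\frac{\gamma_k}2\sum_{i>K}(Z_{k,i}^2-N_k).$$
Since $\|\Lambda_k-\Lambda_k^\circ\|_*\le C$, we can absorb this difference into $r_k$.

The linear part of $\Lambda^\circ$ is a Gaussian vector independent of the quadratic part. Split it into $n-K$ i.i.d. Gaussian summands. Then $\Lambda^\circ$ has the law of a sum of $n-K$ i.i.d. centered vectors with bounded third moments. The covariance of $\Lambda^\circ/\sqrt n$ is $V+O((1+\Xi)/\sqrt n)$.

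Changing a covariance near $V$ by $O(s)$ changes the Gaussian law by $O(s)$ in total variation. The Berry–Esseen theorem and the symmetry of $G$ therefore give the claim for $\Lambda^\circ$ without the perturbations.

**The perturbations.** It remains to prove that, for every real $\tau$,
$$\Pr\big(|\Lambda_k^\circ-\tau|\le|r_k(Z_k)|\big)\le C\|r_k\|_*/\sqrt n. \tag{5}$$
Condition on the component of $Z_k$ orthogonal to $h_k$. Then $\Lambda_k^\circ-\tau=\alpha s-\tau'$, where $s$ is standard normal, $\tau'$ is a constant, and $\alpha=\sqrt{N_k}|h_k|\ge c\sqrt n$. The perturbation becomes a function $r(s)$. Put $u^2=\int(r^2+r'^2)\varphi$.

If $s_0\in[0,1]$ and $s'$ lies between $s_0$ and $s$, then $\varphi(s)\le\sqrt e\,\varphi(s')$. Since $|(r^2)'|\le r^2+r'^2$, it follows that
$$r(s)^2\varphi(s)\le\sqrt e\,\big(r(s_0)^2\varphi(s_0)+u^2\big).$$
Integrating over $s_0\in[0,1]$ gives $r(s)^2\varphi(s)\le4u^2$ for every $s$.

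On the set $\{|\alpha s-\tau'|\le|r(s)|\}$ we thus have $\varphi(s)\le\min\{1,4u^2/(\alpha s-\tau')^2\}$. The right side has integral $8u/\alpha$ over $\mathbb R$. Averaging over the orthogonal component and using $\mathbb Eu\le C\|r_k\|_*$ proves (5). ∎

## 3. The entropy power deficit along the heat flow

In this section $W$ is any finitely valued random variable, not necessarily uniform. Let $X=x(W)$ satisfy $|X|^2\le nP$, let $U$ be a function of $W$, and let $S\ge0$. Put $Y_t=X+B_t$, with $B$ independent of $W$, and let $p_t(\cdot|u)$ be the density of $Y_t$ given $U=u$. These densities are finite Gaussian mixtures, which justifies the differentiations below.

With $H(T)=\frac n2\log(2\pi eT)$, define for $t>0$
$$
F_t(w)=(S+t)\Big(\mathbb E[-\log p_t(Y_t|U)\mid W=w]-H(S+t)\Big),\qquad \kappa(t)=\mathbb EF_t(W),
$$
$$
\sigma_t=\nabla\log p_t(Y_t|U),\qquad \zeta_t=Y_t+(S+t)\sigma_t .
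$$
If $X$ given $U$ were Gaussian with covariance $SI$, then $\zeta_t$ would be its center.

Differentiating the Gaussian convolutions gives, for $t<t'$,
$$
\sigma_t=-\frac{\mathbb E[B_t\mid Y_t,U]}t,\qquad
\sigma_{t'}=\mathbb E[\sigma_t\mid Y_{t'},U]=-\frac{\mathbb E[B_{t'}-B_t\mid Y_{t'},U]}{t'-t}. \tag{6}
$$
Since $\mathbb E[B_t\mid Y_t,U]=B_t+X-\mathbb E[X\mid Y_t,U]$, we also have
$$|\sigma_t|\le\big(|B_t|+2\sqrt{nP}\big)/t. \tag{7}$$
The entropy power inequality and concavity of the logarithm give, for $0<T\le T'$,
$$T'\big(h(\xi+B_{T'-T})-H(T')\big)\ge T\big(h(\xi)-H(T)\big). \tag{8}$$
Applying (8) conditionally on $U$ shows that the $C^1$ function $\kappa$ is nondecreasing. We call its increments *deficits*.

The first lemma is the dual form of (8), an instance of the duality between entropic and functional inequalities described in [12].

**Lemma 2.** For $0<s\le t$, define
$$\log q(y|u)=\frac{S+t}{S+s}\Big(\mathbb E\log p_t(y+B_{t-s}|u)+H(S+t)\Big)-H(S+s).$$
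Then $\int q(y|u)\,dy\le1$, and
$$
\mathbb E[-\log q(Y_s|U)\mid W=w]=H(S+s)+\frac{F_t(w)}{S+s},\qquad
\nabla\log q(Y_s|U)=\frac{\mathbb E[\zeta_t\mid W,B_s]-Y_s}{S+s}.
$$

*Proof.* The two identities follow from the definitions and the independence of Brownian increments.

For fixed $u$, the function $q$ has Gaussian tails. Let $\xi$ have density $q/\int q$. By Gibbs' inequality and (8),
$$
\log\int q=h(\xi)+\mathbb E\log q(\xi|u)\le h(\xi)-H(S+s)-\frac{S+t}{S+s}\big(h(\xi+B_{t-s})-H(S+t)\big)\le0.\qquad∎
$$

The next lemma shows that when $\kappa'(t)$ is small, $\zeta_t$ is nearly a function of the message alone. The computation is related to Costa's concavity of entropy power [10] and to the log-Sobolev stability argument of Eldan, Lehec and Shenfeld [11].

**Lemma 3.** For $0<t<t'$,
$$
\Big(1-\frac t{t'}\Big)\,\mathbb E\big|\zeta_t-\mathbb E[\zeta_t\mid W]\big|^2\ \le\ \mathbb E|\zeta_t-\zeta_{t'}|^2\ \le\ 2(S+t')\,\kappa'(t).
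$$

*Proof.* Given $W$, the vector $\zeta_t$ is a function of $B_t$, and $\zeta_{t'}$ is a function of $B_{t'}$. The middle term is therefore at least $\mathbb E|\zeta_t-\mathbb E[\zeta_t\mid W,B_{t'}]|^2$. Applying (3) to each coordinate gives the first inequality.

For the second, put $T=S+t$, $T'=S+t'$, $J(t)=\mathbb E|\sigma_t|^2$ and
$$\omega(t)=(S+t)^2J(t)-n(S+t).$$
By (6), $\mathbb E\langle\sigma_t,\sigma_{t'}\rangle=J(t')$ and $\mathbb E\langle B_{t'}-B_t,\sigma_{t'}\rangle=-(t'-t)J(t')$. The increment $B_{t'}-B_t$ is independent of $\sigma_t$. Expanding the square of $\zeta_{t'}-\zeta_t=B_{t'}-B_t+T'\sigma_{t'}-T\sigma_t$ gives
$$\mathbb E|\zeta_t-\zeta_{t'}|^2=n(t'-t)+T^2J(t)-T'^2J(t')=\omega(t)-\omega(t').$$
In particular, $\omega$ is nonincreasing.

Let $\rho(t)=h(Y_t|U)-H(S+t)$. De Bruijn's identity gives $\rho'(t)=\omega(t)/(2T^2)$, and hence $\kappa'(t)=\rho(t)+\omega(t)/(2T)$. Since $\omega$ is nonincreasing,
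$$\rho(t')-\rho(t)\le\omega(t)\Big(\frac1{2T}-\frac1{2T'}\Big).$$
It follows that
$$\kappa'(t)-\kappa'(t')\ge\frac{\omega(t)-\omega(t')}{2T'}.$$
As $\kappa'(t')\ge0$, the proof is complete. ∎

For a set $\mathcal E$ of values of $W$ with positive probability, let $F_t^{\mathcal E}$ and $\kappa^{\mathcal E}$ be defined using the law of $W$ conditioned on $\mathcal E$.

**Lemma 4.** For $0<t\le t'$,
$$
\mathbb E\big[1_{\mathcal E}\,|F_t^{\mathcal E}(W)-F_t(W)|\big]\le S+t,\qquad
\mathbb E\big(F_t(W)-F_{t'}(W)\big)_+\le2(S+t').
$$

*Proof.* By Bayes' rule, conditioning on $\mathcal E$ changes $\log p_t(Y_t|U)$ by
$$\log\Pr(\mathcal E\mid Y_t,U)-\log\Pr(\mathcal E\mid U).$$
If $\varpi$ is either of these conditional probabilities, then $\mathbb E[1_{\mathcal E}|\log\varpi|]=\mathbb E[-\varpi\log\varpi]\le1/e$. This proves the first bound.

For the second, take $\mathcal E=\{F_t>F_{t'}\}$, which we may assume has positive probability. The first bound gives
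$$\mathbb E(F_t-F_{t'})_+\le\Pr(\mathcal E)\big(\kappa^{\mathcal E}(t)-\kappa^{\mathcal E}(t')\big)+2(S+t'),$$
and $\kappa^{\mathcal E}$ is nondecreasing. ∎

## 4. The converse

### 4.1 Reduction to a single payoff

Let $\chi_k=1\{\hat W_k=W_k\}$. Under (J), take $\psi(s)=\prod_ks_k$ and $\psi_0=0$. Under (I), rescale the $\nu_k$ to have sum one, and take $\psi(s)=\sum_k\nu_ks_k$ and $\psi_0=1-\min_k\nu_k$. In both cases $\psi$ is nondecreasing and
$$\psi(s)\le\psi_0+\min_ks_k. \tag{9}$$

Write $f=f_\psi$ and $g(\ell)=\sup\{f(y):\mu\cdot y=\ell\}$. The function $f$ is Lipschitz and has positive continuous partial derivatives. Hence $g$ is Lipschitz and nondecreasing. By (9), the set $\{y:f(y)\ge\alpha,\ \mu\cdot y\le\ell\}$ is compact whenever $\alpha>\psi_0$.

We claim that every code meeting the requirement satisfies
$$\mathbb E\psi(\chi)\ge g(\Gamma)>\psi_0. \tag{10}$$
Under (J), compactness shows that the minimum defining $\Gamma$ exists. Minimality then gives $g(\Gamma)=1-\varepsilon$.

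Under (I), condition (2) implies that all $z_k>0$. Let $\mu\cdot y=\Gamma$ and $z_k'=y_k/\sqrt{V_{kk}}$, so that $1-f(y)=\sum_k\nu_k\Phi(-z_k')$. If some $z_k'<0$, this sum is at least $\frac12\min_k\nu_k\ge\sum_k\nu_k\varepsilon_k$. Otherwise, convexity of $\Phi(-\,\cdot)$ on $[0,\infty)$ gives
$$\sum_k\nu_k\Phi(-z_k')\ge\sum_k\nu_k\varepsilon_k-\sum_k\nu_k\varphi(z_k)(z_k'-z_k)=\sum_k\nu_k\varepsilon_k .$$
Equality holds at $z'=z$. Thus $g(\Gamma)=1-\sum_k\nu_k\varepsilon_k>\psi_0$, which proves (10).

Next, for every $A>0$ there are $c,C>0$ such that
$$g(\Gamma-d)\le g(\Gamma)-cd+C\operatorname{dist}\big(d,[0,A+1]\big)\qquad(d\in\mathbb R). \tag{11}$$
To see this, fix $\alpha\in(\psi_0,g(\Gamma))$. For small $d\ge0$, the value $g(\Gamma-d)$ is attained in the compact set $\{f\ge\alpha,\ \mu\cdot y\le\Gamma\}$, on which $\partial_1f\ge c$. Raising $y_1$ by $d$ gives $g(\Gamma)\ge g(\Gamma-d)+cd$. Monotonicity extends this to $d\in[0,A+1]$ with a smaller $c$. The Lipschitz property then gives (11).

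Finally, we may assume that $|x(w)|^2=nP$ for all $w$. Indeed, one can append a coordinate that brings the energy to $(n+1)P$ and is ignored by the decoders, and $L_{n+1}-L_n=O(1)$.

Assume that $\sum_k\mu_k\log M_k\ge L_n$, and put
$$\theta_k=\log M_k-\tfrac12\log n,\qquad D=\min\Big\{\sqrt n,\ \sum_k\mu_k\log M_k-L_n\Big\}.$$
To prove (a), it suffices to show that $D\le C$.

### 4.2 An information spectrum bound

Let $U_k=(W_{k+1},\dots,W_K)$, so that $U_0=W$ and $U_K$ is constant. The following construction depends on a nonempty set $\mathcal E$ of message tuples and on times
$$t_k\in\big[N_k,\tfrac12(N_k+N_{k+1})\big],\qquad1\le k<K. \tag{12}$$

Condition $W$ on $\mathcal E$. For $0\le k<K$, apply Section 3 with $(U,S)=(U_k,S_k)$, and call the resulting objects $p^k_t,F^k_t,\kappa_k,\zeta^k_t$. Note that $F^0_t=0$ and $\zeta^0_t=X$.

For $1\le k<K$, let $q_k$ be the function of Lemma 2 at level $k$, with $(s,t)=(N_k,t_k)$. Let $q_K$ be the $\mathcal N(0,b_KI)$ density. Since $|X|^2=nP$, the identities of Lemma 2 hold for $q_K$ with the conventions $F^K=0$ and $\zeta^K=0$.

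On $\{W\in\mathcal E\}$, define
$$i_k=\log\frac{p^{k-1}_{N_k}(Y^{(k)}|U_{k-1})}{q_k(Y^{(k)}|U_k)},\qquad\chi_k'=1\{i_k>\theta_k\}.$$
Let $\mathcal D_k(w_k)$ be the decoding sets of receiver $k$. They are disjoint, so the argument of Verdú and Han [13] gives
$$
\Pr(W\in\mathcal E,\ \chi_k=1,\ \chi_k'=0)\le\sum_{u}\Pr(U_k=u)\sum_{w_k}\frac{e^{\theta_k}}{M_k}\int_{\mathcal D_k(w_k)}q_k(y|u)\,dy\le\frac1{\sqrt n}.
$$
Here $u$ ranges over the values of $U_k$ that occur in $\mathcal E$. Since $\psi$ is nondecreasing, every $\mathcal E'\subseteq\mathcal E$ satisfies
$$\mathbb E[1_{\mathcal E'}\psi(\chi)]\le\mathbb E[1_{\mathcal E'}\psi(\chi')]+K/\sqrt n. \tag{13}$$

By Lemma 2,
$$m_k(w):=\mathbb E[i_k\mid W=w]=nR_k+\frac{F^k_{t_k}(w)}{b_k}-\frac{F^{k-1}_{N_k}(w)}{a_k}.$$
Put $\lambda_k=\mu_k/b_k=\mu_{k+1}/a_{k+1}$ for $k<K$, and
$$\delta(w)=\sum_{k=1}^{K-1}\lambda_k\big(F^k_{N_{k+1}}(w)-F^k_{t_k}(w)\big),\qquad y_k(w)=\frac{m_k(w)-\theta_k}{\sqrt n}.$$
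Then $\sum_k\mu_km_k(w)=n\,\mu\cdot R-\delta(w)$, and therefore
$$\mu\cdot y(w)\le\Gamma-\frac{\delta(w)+D}{\sqrt n}. \tag{14}$$

We use this construction twice.

### 4.3 Messages with a large deficit

First let $\mathcal E$ contain all message tuples and take $t_k=N_k$, so that $q_k=p^k_{N_k}$ for $k<K$. Denote the resulting $\delta$ by $\Delta$. For a constant $A>\max\{\Gamma,0\}$, put
$$\mathcal A=\{w:\Delta(w)\le A\sqrt n\}.$$

If $w\notin\mathcal A$, then by (14) some $k$ has $y_k(w)\le-(A-\Gamma)/\sum_j\mu_j$. As in [1], the Poincaré inequality and (7) give $\operatorname{Var}(i_k\mid W=w)\le Cn$. By Chebyshev's inequality and (9),
$$\mathbb E[\psi(\chi')\mid W=w]\le\psi_0+\frac C{(A-\Gamma)^2}.$$
Fix $A$ so large that the right side is at most $\frac12(\psi_0+g(\Gamma))$. Since $D\le\sqrt n$, (13) gives
$$\mathbb E[1_{\mathcal A^c}\psi(\chi)]\le\Pr(\mathcal A^c)\Big(g(\Gamma)-\frac{cD}{\sqrt n}\Big)+\frac K{\sqrt n}. \tag{15}$$

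### 4.4 The remaining messages

If $\mathcal A$ is empty, (10) and (15) already give $D\le C$. Otherwise, apply the construction with $\mathcal E=\mathcal A$. From now on $F^k,\kappa_k,\zeta^k,i_k,\chi',\delta$ refer to this second construction, and $\tilde{\mathbb E}$ denotes expectation given $W\in\mathcal A$. The times $t_k$ are chosen in Section 4.5, and all constants below are uniform over the range (12).

Put
$$\eta=\sum_{k=1}^{K-1}\sqrt{\kappa_k'(t_k)}.$$
For $1\le k<K$, define
$$v_k(W)=X-\tilde{\mathbb E}[\zeta^k_{t_k}\mid W],\qquad d^k_t=\zeta^k_t-\tilde{\mathbb E}[\zeta^k_{t_k}\mid W].$$
Set $v_0=0$, $v_K=X$ and $d^0=d^K=0$. For every $0\le k\le K$ we then have
$$Y_t-\zeta^k_t=v_k+B_t-d^k_t. \tag{16}$$
By (7), $|v_k|\le C\sqrt n$. Moreover, for $1\le k<K$,
$$\big(\tilde{\mathbb E}|d^k_t|^2\big)^{1/2}\le C\min\{\eta,\sqrt n\}\qquad(t_k\le t\le N_K). \tag{17}$$
The bound $C\sqrt n$ follows from (7). At $t=t_k$, the bound $C\eta$ is Lemma 3 for the pair of times $(t_k,N_{k+1})$. For larger $t$, use also the second inequality of Lemma 3 for the pair $(t_k,t)$.

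We now bound the two error terms of Lemma 1, with the vectors $v_k(W)$ in (4).

**The remainders.** Given $W=w$, define $r_k$ by
$$i_k=m_k(w)+\Lambda_k+r_k(Z_k).$$
Then $r_k(Z_k)$ has conditional mean zero. The norm $\|r_k\|_*$ involves only the marginal law of $Z_k$, so we may compute it with $Z_k=B_{N_k}$. By Lemma 2 and (16),
$$
\nabla i_k=-\frac{v_{k-1}+Z_k-d^{k-1}_{N_k}}{a_k}+\frac{v_k+Z_k-\tilde{\mathbb E}[d^k_{t_k}\mid W,Z_k]}{b_k}.
$$
Subtracting $\nabla\Lambda_k=h_k-\gamma_kZ_k$ leaves
$$\nabla r_k=\frac{d^{k-1}_{N_k}}{a_k}-\frac{\tilde{\mathbb E}[d^k_{t_k}\mid W,Z_k]}{b_k}.$$
The Poincaré inequality and (17) give
$$\tilde{\mathbb E}\|r_k\|_*\le C\eta. \tag{18}$$

**The Gram matrix.** Write $\alpha\approx\alpha'$ when $\tilde{\mathbb E}|\alpha-\alpha'|\le C\sqrt n(1+\eta)$. Let $\tau=N_K$ and $\hat v_k=Y_\tau-\zeta^k_\tau$.

Since $B_\tau$ is independent of $W$, we have $\langle v_k,B_\tau\rangle\approx0$ and $|B_\tau|^2\approx n\tau$. By (16), (17) and the Cauchy–Schwarz inequality,
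$$\langle\hat v_k,B_\tau\rangle\approx n\tau,\qquad\langle\hat v_j,\hat v_k\rangle\approx\langle v_j,v_k\rangle+n\tau. \tag{19}$$

Let $1\le j\le k\le K$ with $j<K$. The vector $\hat v_k$ is a function of $(Y_\tau,U_j)$, and (6) gives
$$\tilde{\mathbb E}[B_\tau\mid Y_\tau,U_j]=\frac{\tau\,\hat v_j}{S_j+\tau}.$$
Conditional expectation contracts $L^1$. Applying it to the first relation in (19) yields $\langle\hat v_j,\hat v_k\rangle\approx n(S_j+\tau)$. The second relation then gives $\langle v_j,v_k\rangle\approx nS_j$. Also $|v_K|^2=nS_K$ exactly. Hence
$$\tilde{\mathbb E}\,\Xi\le C(1+\eta). \tag{20}$$

**The range of $\delta$.** The second bound of Lemma 4, under the conditioned law, gives $\tilde{\mathbb E}(-\delta)_+\le C$. It also gives $\tilde{\mathbb E}(\delta-\Delta')_+\le C$, where
$$\Delta'=\sum_{k=1}^{K-1}\lambda_k\big(F^k_{N_{k+1}}-F^k_{N_k}\big)$$
is the conditioned version of $\Delta$. The first bound of Lemma 4 gives $\tilde{\mathbb E}|\Delta'-\Delta|\le C/\Pr(\mathcal A)$. Since $\Delta\le A\sqrt n$ on $\mathcal A$, we obtain
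$$\tilde{\mathbb E}\operatorname{dist}\big(\delta,[0,A\sqrt n]\big)\le C/\Pr(\mathcal A). \tag{21}$$

Apply Lemma 1 for each $w\in\mathcal A$ and average. By (14), (18) and (20),
$$\tilde{\mathbb E}\psi(\chi')\le\tilde{\mathbb E}\,g\Big(\Gamma-\frac{\delta+D}{\sqrt n}\Big)+\frac{C(1+\eta)}{\sqrt n}.$$
Now use (11), (21) and $0\le D\le\sqrt n$. There are constants $c_1,C_1>0$, independent of the $t_k$, such that
$$\sqrt n\,\big(\tilde{\mathbb E}\psi(\chi')-g(\Gamma)\big)\le-c_1D+\frac{C_1}{\Pr(\mathcal A)}+\big(C_1\eta-c_1\tilde{\mathbb E}\delta\big). \tag{22}$$

### 4.5 Choice of the intermediate noise levels

Put $\Omega_k(t)=\kappa_k(N_{k+1})-\kappa_k(t)$, which is nonnegative for $t\le N_{k+1}$. The last bracket in (22) equals
$$C_1\sum_{k=1}^{K-1}\Big(\sqrt{\kappa_k'(t_k)}-\alpha_k\Omega_k(t_k)\Big),\qquad\alpha_k=\frac{c_1\lambda_k}{C_1}.$$
The functions $\kappa_k$ depend on $\mathcal A$ but not on the chosen times. Let $\ell_k=(N_{k+1}-N_k)/2$ and
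$$u(t)=\alpha_k\Omega_k(t)+\frac1{\alpha_k\ell_k}.$$

Suppose that $\kappa_k'>u^2$ throughout $[N_k,N_k+\ell_k]$. Then $(1/u)'=\alpha_k\kappa_k'/u^2>\alpha_k$ on this interval, so $1/u(N_k+\ell_k)>\alpha_k\ell_k$. This contradicts $\Omega_k\ge0$. Hence some $t_k$ in the range (12) satisfies
$$\sqrt{\kappa_k'(t_k)}-\alpha_k\Omega_k(t_k)\le\frac1{\alpha_k\ell_k}.$$

With these times, the last bracket in (22) is at most $C$. Multiply (22) by $\Pr(\mathcal A)/\sqrt n$, apply (13), and add (15). This gives
$$\mathbb E\psi(\chi)\le g(\Gamma)+\frac{C-cD}{\sqrt n}.$$
By (10), $D\le C/c$. This proves (a). ∎

## 5. Achievability

We use spherical superposition coding, as in [2, 4, 9]. The gain of $\frac12\log n$ is obtained as in the single-user analysis of [5, 6].

**Lemma 5.** Suppose that $\theta_k:=\log M_k-\frac12\log n=nR_k-\sqrt n\,y_k$, with $y$ in a fixed bounded set. For large $n$ there is a code such that, simultaneously for all nondecreasing $\psi:\{0,1\}^K\to[0,1]$,
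$$\mathbb E\psi(\chi)\ge f_\psi(y)-C/\sqrt n .$$
This holds locally uniformly in the power split.

*Proof.* **The code.** For $j=K,\dots,1$ and each $(w_j,\dots,w_K)$, draw a layer $x_j(w_j,\dots,w_K)$. Given the higher layers, these are drawn independently and uniformly from the sphere of radius $\sqrt{nP_j}$ in the orthogonal complement of their ancestors $x_{j+1},\dots,x_K$. Send $x_1+\dots+x_K$.

For every message tuple, the partial sums $v_j=x_1+\dots+x_j$ satisfy $\Xi=0$ in (4). In particular, the power constraint holds.

Receiver $k$ decodes the layers $j=K,\dots,k$ in turn. At each step it subtracts the layers already decoded and chooses the candidate having the largest inner product with the residual. Let $E_{kj}$ be the event that, with the true higher layers, some wrong candidate has inner product with $v_j+Z_k$ at least that of $x_j$. Receiver $k$ is correct outside $\bigcup_{j\ge k}E_{kj}$.

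**One decoding step.** Fix $k\le j$. Put $a=S_{j-1}+N_k$, $b=S_j+N_k$ and
$$\xi=\frac1n\big(\langle x_j,Z_k\rangle,\ \langle v_{j-1},Z_k\rangle,\ |Z_k|^2-nN_k\big).$$
Then $\mathbb E|\xi|^4\le C/n^2$. The cosine $\varrho$ of the angle between $x_j$ and $v_j+Z_k$ satisfies
$$-\frac12\log(1-\varrho^2)=\iota(\xi):=\frac12\log\frac{b+2\xi_1+2\xi_2+\xi_3}{a+2\xi_2+\xi_3-\xi_1^2/P_j}.$$
Outside an event of probability $O(n^{-2})$, the vector $\xi$ lies in a small fixed ball around $0$. On this ball, $\varrho$ stays in a compact subset of $(0,1)$.

Given the transmitted layers and the noises, a wrong candidate is uniform on a sphere in a subspace of dimension $m=n-K+j$. Projecting the residual onto this subspace can only increase its positive cosine with $x_j$. So the wrong candidate does at least as well as $x_j$ with probability at most
$$\sqrt m\int_\varrho^1(1-s^2)^{(m-3)/2}\,ds\le\frac{\sqrt m\,(1-\varrho^2)^{(m-1)/2}}{(m-1)\varrho}\le\frac C{\sqrt n}\,e^{-n\iota(\xi)}.$$
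Thus, on the ball, the conditional probability of $E_{kj}$ is at most $Ce^{\theta_j-n\iota(\xi)}$.

If $k<j$, then $\iota(0)>R_j$. Taking the ball small enough gives $\Pr(E_{kj})=O(n^{-2})$.

If $k=j$, extend $\iota$ from the ball to a smooth compactly supported function, and set $I_k=n\iota(\xi)$. We have $\iota(0)=R_k$ and $\nabla\iota(0)=(1/b_k,-\gamma_k,-\gamma_k/2)$. Taylor's theorem gives
$$I_k=nR_k+\Lambda_k+r_k(Z_k),\qquad|r_k|\le Cn|\xi|^2,\qquad|\nabla r_k|\le C|\xi|\big(\sqrt n+|Z_k|\big).$$
Hence $\|r_k\|_*\le C$. By Lemma 1, $I_k$ falls in any unit interval with probability at most $C/\sqrt n$. Therefore
$$\Pr\big(E_{kk}\cap\{I_k>\theta_k\}\big)\le\frac C{n^2}+C\sum_{l\ge0}e^{-l}\Pr(l<I_k-\theta_k\le l+1)\le\frac C{\sqrt n}.$$

**Selecting a codebook.** By these bounds, some codebook has the following property: outside an event of probability $C/\sqrt n$, we have $\chi_k\ge1\{I_k>\theta_k\}$ for all $k$. For every codebook and every message tuple, Lemma 1 gives
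$$\mathbb E\psi\big((1\{I_k>\theta_k\})_k\big)=f_\psi(y)+O(n^{-1/2}).$$
The claim follows. ∎

**Proof of (b).** Under (J), let $y^\circ$ attain the minimum defining $\Gamma$. Under (I), let $y_k^\circ=\sqrt{V_{kk}}\,z_k$. In both cases $\mu\cdot y^\circ=\Gamma$. It suffices to achieve $\mathbb E\psi(\chi)\ge f_\psi(y^\circ)$ for $\psi(s)=\prod_ks_k$ under (J), and for every $\psi(s)=s_k$ under (I).

Write
$$\theta+\sqrt n\,y^\circ-nR=n\ell-\tau\mathbf 1,\qquad\ell\in\mu^\perp .$$
The hypotheses give $|\ell|=O(n^{-1/2})$ and $C_\beta/\sum_k\mu_k\le\tau=O(\sqrt n)$. The implied constants here and below depend on $\beta$ but not on $C_\beta$.

By (1) and Taylor's theorem, there is a power split $S'=S+O(n^{-1/2})$ with $R(S')=R+\ell+O(1/n)$. Its dispersion matrix is $V+O(n^{-1/2})$. Apply Lemma 5 at $S'$, where
$$y=\frac{nR(S')-\theta}{\sqrt n}=y^\circ+\frac{\tau\mathbf 1+O(1)}{\sqrt n}.$$
By monotonicity of $f_\psi$, the resulting code satisfies
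$$\mathbb E\psi(\chi)\ge f_\psi\Big(y^\circ+\frac{C_\beta/\sum_k\mu_k-C}{\sqrt n}\,\mathbf 1\Big)-\frac C{\sqrt n}.$$
Each relevant $f_\psi$ has a positive derivative at $y^\circ$ in the direction $\mathbf 1$. For large enough $C_\beta$ and all large $n$, the right side is therefore at least $f_\psi(y^\circ)+n^{-1/2}$. This proves (b), with a margin of $n^{-1/2}$ in the error probability.

Finally, take $M_k=\lfloor\exp(nR_k-\sqrt n\,y_k^\circ+\frac12\log n-C)\rfloor$ with $C$ large. Together with (a), this shows that the maximum is $L_n+O(1)$. ∎

**Proof of (c).** The converse is immediate from (a). For achievability we adapt the argument of Willems [14].

If $C_\beta$ is large enough, the proof of (b) gives a code with message sizes $n^3M_k$ and average error at most $\varepsilon-1/n$. Call one of its message tuples *good* if its conditional error probability is at most $\varepsilon$. By Markov's inequality, at least a fraction $1/n$ of the tuples are good.

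Independently for each $k$, split the old messages uniformly at random into $M_k$ ordered lists of length $n^3$. These lists are the new messages. For a fixed new tuple, inspect the $n^3$ old tuples formed by the $i$-th entries of its lists. Given the previous ones, each is good with probability at least $1/n-\sum_k1/M_k\ge1/(2n)$. So none is good with probability at most $e^{-n^2/2}$.

There are only $e^{O(n)}$ new tuples. Hence some splitting provides a good old tuple for every new tuple. Send the codeword of that good tuple, and let each receiver output the list containing its old estimate. The maximal error probability is at most $\varepsilon$. ∎
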